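# Many-photon pulses on a single waveguide-coupled qubit: the exact $N$-photon scattering state and its nonclassical large-$N$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scattering of an $N$-photon Fock pulse from a two-level system (TLS) in a waveguide, in a form that stays tractable as $N\to\infty$. For any real envelope, detuning and chirality, the joint state of TLS and field is a sum over $N$-independent dressed-state histories, weighted by Hermite polynomials. A companion rule gives populations and two-time correlations for every $N$, including loss and pure dephasing. For pulses of finite duration we then obtain the entire many-photon state explicitly, together with the distribution of the number of photons scattered out of the pulse. The norm error is $O(N^{-1/2})$ for a class that includes rectangular and truncated Gaussian envelopes. This limit is not classical: the Rabi contrast exceeds that of a coherent pulse by the factor $\exp[\tfrac12\gamma_R(\int^t f)^2]$, where $f$ is the envelope and $\gamma_R$ the coupling to the input channel. The largest population difference that survives as $N\to\infty$ is $1/(3\sqrt3)$ for chiral coupling and $2/27$ for symmetric coupling. For Gaussian pulses we also derive the condition under which the oscillations recover in the trailing half of the pulse.

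## I. Introduction

A single TLS in a waveguide is nonlinear at the level of individual photons. Its two-photon scattering matrix is well understood [1], and the resulting correlations have been measured with quantum dots [2]. Much less is known analytically about pulses that contain many photons and last as long as the emitter lifetime.

Arranz Regidor, Kozma and Hughes [3] recently computed time-dependent populations and correlations for Fock pulses. They used scattering theory for $N\le2$ and matrix product states (MPS) for populations up to $N=8$. They regarded scattering theory as intractable at higher $N$, and interpreted the emerging Rabi-like oscillations as an approach to the classical limit.

Several other methods go beyond two photons. Exact $N$-photon amplitudes are known [4], but their complexity grows with $N$. Master-equation hierarchies [5] and virtual cavities [6,7] give the emitter state and selected field properties numerically, in the latter case for hundreds of photons and more. Li, Liao and Liu [8] used the coherent-state response as a generating function, and obtained the population for an exponential pulse as an $N$-term series. Large-$N$ formulas are available when spontaneous emission during the pulse is a small correction [9]. Outside that regime, Vasilev *et al.* [10] found numerically that Fock-driven oscillations partially recover late in a Gaussian pulse, and interpreted this qualitatively through an auxiliary mode.

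Here we derive an exact solution in which $N$ enters only through a Hermite weight [Eq. (6)]. From it we obtain the large-$N$ limit of the full multimode state, with a proven error and with no restriction to short pulses [Eq. (15)]. This yields closed forms for populations, correlations and photon loss. We also prove a contrast law with an explicit error bound at every $N$ [Eq. (24)]. To our knowledge these results are new.

The ingredients have a long history. The joint state for coherent driving is known [11], and coherent states have been used to generate Fock-state results before [5,8]. Jumps between dressed states are the standard picture of the Mollow triplet [12], and the sum over two-valued paths follows Kac [13]. Separating one highly occupied mode from its excitations is borrowed from Bose-gas theory [14], and is related to the interaction picture of Ref. [6].

Section II contains the exact theory and Sec. III the many-photon limit. Section IV presents the observables, and Sec. V concludes. Three estimates are proved in the appendices.

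## II. Scattering theory for $N$ photons

The TLS couples at rates $\gamma_\mu$ to the right- and left-moving channels, $\mu=R,L$, and optionally to a loss channel. With $\gamma=\sum_\mu\gamma_\mu$, the interaction-picture Hamiltonian in the rotating-wave and Markov approximations is

$$
H(t)=\Delta\,\sigma^+\sigma^-+\sqrt\gamma\,[\sigma^+a(t)+a^\dagger(t)\sigma^-],\qquad a=\sum_\mu\sqrt{\gamma_\mu/\gamma}\;a_\mu, \tag{1}
$$

where $[a_\mu(t),a_{\mu'}^\dagger(t')]=\delta_{\mu\mu'}\delta(t-t')$. Chiral coupling means $\gamma_R=\gamma$, and symmetric coupling means $\gamma_R=\gamma_L=\gamma/2$.

At $t=0$ the TLS is in its ground state $|g\rangle$ and the field is in $|N\rangle_f=(A^\dagger)^N|0\rangle/\sqrt{N!}$. Here $A^\dagger=\int f(t)a_R^\dagger(t)\,dt$, with $f$ real, normalized, and zero for $t<0$. We define

$$
X(t)=\sqrt{\gamma_R}\int_{-\infty}^t f(u)\,du,\qquad \zeta=\frac\gamma4+\frac{i\Delta}2,\qquad \nu=-\frac{i\sqrt\gamma}2 . \tag{2}
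$$

### A. Output state

Let $K$ count the excitations outside the pulse mode, including that of the TLS, and let $P_k$ project onto $K=k$. Since the total excitation number is conserved, the state at time $t$ has the form

$$
|\Psi_N(t)\rangle=\sum_{k=0}^N|N-k\rangle_f\otimes|\psi_{N,k}(t)\rangle,\qquad K|\psi_{N,k}\rangle=k|\psi_{N,k}\rangle . \tag{3}
$$

The vector $|\psi_N\rangle=\sum_k|\psi_{N,k}\rangle$ therefore carries the same information as $|\Psi_N\rangle$.

We use the dressed states $|s\rangle=(|g\rangle+s|e\rangle)/\sqrt2$, with $s=\pm1$. A *history* is a function $s(u)=\pm1$ on $[0,t]$ that starts at $s_0$ and flips at times $t_1<\dots<t_m$. We write $s_j=(-1)^js_0$ and

$$
\sum_{[s]}=\sum_{s_0=\pm1}\sum_{m\ge0}\int_{0<t_1<\dots<t_m<t}d^mt,\qquad
x[s]=\int_0^t s\,dX=s_mX(t)+2\sum_{j=1}^m s_{j-1}X(t_j). \tag{4}
$$

To each history we attach the $N$-independent vector

$$
|\Lambda[s]\rangle=\frac{e^{-\zeta t}}{\sqrt2}\;\Pi\;e^{\nu\int_0^t s(u)a^\dagger(u)du}\prod_{j=1}^m\big[\zeta+\nu s_{j-1}a^\dagger(t_j)\big]\,|s_m\rangle|0\rangle, \tag{5}
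$$

where $\Pi$ projects the mode $f$ onto its vacuum. Each flip either emits a photon or is *silent* and contributes the factor $\zeta$.

Our first result is that, for all $0\le k\le N$,

$$
\boxed{\;|\psi_{N,k}(t)\rangle=\sum_{[s]}h_{N,k}(x[s])\,P_k|\Lambda[s]\rangle,\qquad
h_{N,k}(x)=\frac{(-i)^{2N-k}\sqrt{N!\,(N-k)!}}{(2N-k)!}\,H_{2N-k}\!\left(\frac x2\right),\;} \tag{6}
$$

where the Hermite polynomials are defined by $e^{2u\tau-\tau^2}=\sum_nH_n(u)\tau^n/n!$.

To prove this, let $|\mathcal E(\xi)\rangle=\exp(\sum_\mu\int\xi_\mu a_\mu^\dagger)|0\rangle$ be an unnormalized coherent state. The propagator of Eq. (1) has the standard matrix elements [15] $\langle\mathcal E(\xi)|U(t)|\mathcal E(\alpha f)\rangle=e^{\langle\xi,\alpha f\rangle}G(t)$, where $G(0)=1$ and

$$
\dot G=\Big[-i\alpha\sqrt{\gamma_R}\,f\sigma^+-i\sum_\mu\sqrt{\gamma_\mu}\,\xi_\mu^*\sigma^--2\zeta\sigma^+\sigma^-\Big]G .
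$$

Choose $\xi=\alpha^*f+\eta$, with $\eta$ orthogonal to the pulse mode. Expanding in the photon number of that mode gives

$$
e^{\alpha^2}G(t)|g\rangle=\sum_{N\ge k\ge0}\frac{\alpha^{2N-k}}{\sqrt{N!\,(N-k)!}}\,\langle\mathcal E(\eta)|\psi_{N,k}\rangle . \tag{7}
$$

With $\bar\eta=\sum_\mu\sqrt{\gamma_\mu/\gamma}\,\eta_\mu^*$, the generator of $G$ becomes $-i\alpha\dot X\sigma^x+2\nu\bar\eta\,\sigma^--2\zeta\sigma^+\sigma^-$. It acts on the dressed states as

$$
|s\rangle\mapsto(-i\alpha s\dot X+\nu s\bar\eta-\zeta)\,|s\rangle+(\zeta+\nu s\bar\eta)\,|{-s}\rangle .
$$

We expand $G$ in a Dyson series in the second term. Using $\langle\mathcal E(\eta)|a^\dagger(u)=\bar\eta(u)\langle\mathcal E(\eta)|$, the left side of Eq. (7) becomes

$$
\sum_{[s]}e^{\alpha^2-i\alpha x[s]}\langle\mathcal E(\eta)|\Lambda[s]\rangle .
$$

Both series converge absolutely and locally uniformly in $\alpha$ and $\eta$, so their coefficients can be compared. The TLS level and the degree in $\eta^*$ fix $k$, and the power $\alpha^{2N-k}$ then fixes $N$. Since $e^{\alpha^2-i\alpha x}=\sum_nH_n(x/2)(-i\alpha)^n/n!$, Eq. (6) follows.

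The sum also converges in norm. Before $\Pi$ is applied, consider the amplitude for $n$ photons at given ordered times. Each photon is emitted with or without a flip, which gives a total absolute weight $(2|\nu|)^n=\gamma^{n/2}$. The silent flips contribute at most $e^{|\zeta|t}$. Thus, for any function $\phi$ bounded on the range of $x[s]$, the $n$-photon part obeys

$$
\Big\|\sum_{[s]}\phi(x[s])\,|\Lambda[s]\rangle_{n}\Big\|\le\sqrt2\,e^{|\zeta|t}\,b_n\sup|\phi|,\qquad b_n=\sqrt{\frac{(\gamma t)^n}{n!}} . \tag{8}
$$

As a check, take $k=0$ and $\Delta=0$. The weights in Eq. (5) are then the probabilities of a telegraph process with flip rate $\gamma/4$ and a random initial sign. Denoting its average by $\mathbb E$, the amplitude for the pulse to pass unchanged is

$$
\langle g,0|\psi_{N,0}\rangle=\mathbb E\,C_N(x[s]/2),\qquad C_N(x)\equiv\frac{H_{2N}(x)}{H_{2N}(0)} . \tag{9}
$$

For $N=1$ and $t\to\infty$ this equals $1-\frac{\gamma_R}2\iint f(u)f(v)e^{-\gamma|u-v|/2}\,du\,dv$. This is the spectral average of the usual one-photon transmission coefficient.

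### B. Two-time correlation functions

For observables we may add pure dephasing at a rate $\gamma_\phi$, so that the TLS coherence decays at $\gamma_2=\gamma/2+\gamma_\phi$. A coherent pulse of real amplitude $\alpha$ gives the master equation $\dot\rho=-i\alpha\dot X[\sigma^x,\rho]+\mathcal L_0\rho$, where $\mathcal L_0$ contains the detuning and damping. Let $V$ be its propagator, and let $L_\mu(t)=\delta_{\mu R}\,\alpha f(t)-i\sqrt{\gamma_\mu}\sigma^-$. For $t'\ge t$, the regression theorem [15] gives

$$
G^{(1)}_{\mu\mu'}(t,t')=\mathrm{Tr}\{L_{\mu'}(t')\,V(t',t)[\rho L_\mu^\dagger](t)\},\qquad
G^{(2)}_{\mu\mu'}(t,t')=\mathrm{Tr}\{[L_{\mu'}^\dagger L_{\mu'}](t')\,V(t',t)[L_\mu\rho L_\mu^\dagger](t)\}.
$$

The drive term has eigenvalues $2i\alpha j\dot X$, with $j=0,\pm1$, and constant projectors $\mathcal P_j$. Expanding in $\mathcal L_0$ gives

$$
V(t',t)=\sum_{m\ge0}\ \sum_{j_0,\dots,j_m}\int_{t<t_1<\dots<t_m<t'}d^mt\;e^{2i\alpha\int_t^{t'}j\,dX}\;\mathcal P_{j_m}\mathcal L_0\cdots\mathcal L_0\mathcal P_{j_0}, \tag{10}
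$$

where $j(u)$ takes the values $j_0,\dots,j_m$ on successive intervals. Each population or correlation function therefore has the form $\langle O\rangle_\alpha=\sum_p\alpha^p\int e^{2i\alpha x}M_p(dx)$. The finite measures $M_p$ have compact support and do not depend on $\alpha$.

These observables conserve the excitation number, so $\langle O\rangle_\alpha=e^{-\alpha^2}\sum_N\alpha^{2N}\langle O\rangle_N/N!$. Comparing powers of $\alpha$ shows that the exact Fock-state result follows from the substitution

$$
\alpha^pe^{2i\alpha x}\ \longrightarrow\ \frac{N!\;i^{2N-p}}{(2N-p)!}H_{2N-p}(x),\qquad\text{in particular}\qquad e^{2i\alpha x}\longrightarrow C_N(x). \tag{11}
$$

Terms with $p>2N$ are dropped. The rule covers transmission and reflection for every $N$.

### C. Population dynamics

On resonance the population takes a simple form. Let $w=\langle\sigma^z\rangle=2n_{\rm TLS}-1$ and $c=w-i\langle\sigma^y\rangle$. For a coherent pulse the Bloch equations read

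$$
\dot c=(2i\alpha\dot X-\Gamma)c-\kappa c^*-\gamma,\qquad \Gamma=\frac{3\gamma}4+\frac{\gamma_\phi}2,\qquad\kappa=\frac\gamma4-\frac{\gamma_\phi}2 . \tag{12}
$$

Iterating in $\kappa$ from the remote past and applying Eq. (11), we find

$$
w_N(t)=-\gamma\sum_{m\ge0}(-\kappa)^m\int_{-\infty<t_0<\dots<t_m<t}d^{m+1}t\;e^{-\Gamma(t-t_0)}\,C_N\Big(\int_{t_0}^ts\,dX\Big). \tag{13}
$$

Here $s$ flips at $t_1,\dots,t_m$ and equals $+1$ on the last interval. The total absolute weight multiplying $C_N$ is $\gamma/(\Gamma-|\kappa|)\le2$. By dominated convergence, Eq. (13) also holds for integrable envelopes that extend to $t=-\infty$, such as a Gaussian.

The output fluxes are $n_L=\gamma_Ln_{\rm TLS}$ and $n_R=Nf^2-\dot n_{\rm TLS}-(\gamma-\gamma_R)n_{\rm TLS}$.

## III. The many-photon limit

We now let $N\to\infty$ with the envelope and the rates fixed. We call a pulse *finite* if $f$ vanishes outside $[0,T]$ and is positive almost everywhere inside. We call it *regular* if $f$ also has bounded variation and is bounded away from zero on $[0,T]$. Rectangular and truncated Gaussian pulses are regular.

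In this section and in Sec. IV A, errors are stated for regular pulses and are uniform for times in $[0,T]$. For other finite pulses the same statements hold with $o(1)$ in place of $O(N^{-1/2})$.

For any interval $I\subset[0,T]$, integration by parts gives

$$
\Big|\int_I\phi(u)\,e^{i\omega X(u)}du\Big|\le(\sup|\phi|+\operatorname{Var}\phi)\,\epsilon(\omega),\qquad\epsilon(\omega)=\sup_I\Big|\int_Ie^{i\omega X(u)}du\Big| , \tag{14}
$$

where $\operatorname{Var}$ is the total variation. For a finite pulse, the Riemann–Lebesgue lemma in the variable $X$ shows that the last integral tends to zero as $|\omega|\to\infty$. The convergence is uniform in $I$, because the integral is Lipschitz in its end points. For a regular pulse, writing $e^{i\omega X}=(i\omega\dot X)^{-1}\partial_ue^{i\omega X}$ gives $\epsilon(\omega)=O(1/|\omega|)$.

Let $a_\perp^\dagger(u)=a^\dagger(u)-\sqrt{\gamma_R/\gamma}\,f(u)A^\dagger$, which creates a photon outside the pulse mode. Let $|\chi_s\rangle$ be the normalized coherent state with amplitude

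$$
\chi_{s,\mu}(u)=-\tfrac i2\big[\sqrt{\gamma_\mu}\,s(u)\,1_{[0,t]}(u)-\delta_{\mu R}\,x[s]f(u)\big],\qquad\|\chi_s\|^2=\tfrac14\big(\gamma t-x[s]^2\big).
$$

Our second result, for the Hamiltonian (1) with any detuning, is

$$
\boxed{\;|\psi_N(t)\rangle=\frac{e^{-\gamma t/8-i\Delta t/2}}{\sqrt2}\sum_{[s]}e^{-i\sqrt N\,x[s]}\prod_{j=1}^m\big[\nu s_{j-1}a_\perp^\dagger(t_j)\big]\,|s_m\rangle|\chi_s\rangle+O(N^{-1/2}),\;} \tag{15}
$$

where the error is measured in the Hilbert-space norm. The proof has three steps.

*Step 1: the Hermite weight.* Set $h_{N,k}=0$ for $k>N$. Appendix A shows that, for all $k\ge0$ and $|x|\le X(T)$,

$$
\Big|h_{N,k}(x)-\tfrac12e^{x^2/8}\big[e^{-i\sqrt Nx}+(-1)^ke^{i\sqrt Nx}\big]\Big|\le \frac{B\,2^k}{\sqrt N}, \tag{16}
$$

where $B$ depends only on $X(T)$. The sector $K=k$ contains $k$ or $k-1$ photons, and $\sum_n2^nb_n<\infty$. By Eq. (8), this replacement changes the state by $O(N^{-1/2})$.

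Reversing a history gives $x[-s]=-x[s]$ and $|\Lambda[-s]\rangle=(-1)^K|\Lambda[s]\rangle$, so the two exponentials in Eq. (16) contribute equally. Summing over $k$,

$$
|\psi_N\rangle=\sum_{[s]}e^{x[s]^2/8-i\sqrt Nx[s]}\,|\Lambda[s]\rangle+O(N^{-1/2}). \tag{17}
$$

*Step 2: silent flips.* Consider a contribution to the $n$-photon amplitude that contains a silent flip. Hold all times fixed except the time $u$ of the first silent flip. The photon times cut the range of $u$ into at most $n+1$ intervals. On each of them $x[s]=\text{const}\pm2X(u)$, and no other factor depends on $u$.

By Eq. (14), the $u$ integral is at most a constant times $(n+1)\epsilon(2\sqrt N)$. The remaining sums are bounded as in Eq. (8). All histories with a silent flip therefore contribute a vector of norm $O(N^{-1/2})\sum_n(n+1)b_n=O(N^{-1/2})$.

*Step 3: the projection.* We have $\Pi a^\dagger=a_\perp^\dagger\Pi$ and

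$$
\Pi\,e^{\nu\int_0^t sa^\dagger}|0\rangle=e^{(\gamma t-x[s]^2)/8}|\chi_s\rangle .
$$

The factor $e^{-x^2/8}$ cancels the factor $e^{x^2/8}$ in Eq. (17), which proves Eq. (15).

In this state the photon number appears only in a phase. The dressed TLS flips at rate $\gamma/4$ and emits one Mollow sideband photon at each flip. The central Mollow line is a coherent state whose component along the pulse mode has been removed. After $t=T$ the TLS decays freely, so Eq. (15) also determines the complete outgoing field.

Sectors with different $N$ are orthogonal. Applying Eq. (15) sector by sector thus solves the scattering of any pure state of the pulse mode, with norm error $O(\langle(N+1)^{-1}\rangle^{1/2})$.

## IV. Results for temporal observables at large photon number

### A. Populations and two-time correlations

By Appendix A, $C_N(x)=e^{x^2/2}\cos(2\sqrt Nx)+O(N^{-1/2})$ for bounded $x$. Consider a term of Eq. (10) in which $j$ changes at some time $u$. Then $x$ depends on $u$ through $\pm X(u)$ or $\pm2X(u)$, so the $u$ integral is $O(N^{-1/2})$ by Eq. (14). The remaining time-ordered integrals are absolutely summable.

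The terms with constant $j$ form the secular propagator. Under it, $\langle\sigma^x\rangle$ decays at rate $\gamma_2$, while $c$ rotates and decays at rate $\Gamma$. A coherent pulse with mean photon number $N$ thus gives $w=-e^{-\Gamma t}\cos[2\sqrt NX(t)]+O(N^{-1/2})$. For the Fock pulse, Eq. (11) gives instead

$$
w_N(t)=-e^{-\Gamma t+X(t)^2/2}\cos\big[2\sqrt N\,X(t)\big]+O(N^{-1/2}). \tag{18}
$$

The reflected correlations follow by inserting the secular propagator into the regression formulas and applying Eq. (11). With $X_1=X(t)$ and $X_2=X(t+\tau)$, and up to $O(N^{-1/2})$,

$$
G^{(1)}_{LL}(t,t+\tau)=\frac{\gamma_L}4\Big\{e^{-\gamma_2\tau}\big[1-e^{-\Gamma t}C_N(X_1)\big]+e^{-\Gamma\tau}C_N(X_2-X_1)-e^{-\Gamma(t+\tau)}C_N(X_2)\Big\}, \tag{19}
$$

$$
G^{(2)}_{LL}(t,t+\tau)=\frac{\gamma_L^2}4\Big\{1-e^{-\Gamma t}C_N(X_1)-e^{-\Gamma\tau}C_N(X_2-X_1)+\tfrac12e^{-\Gamma(t+\tau)}\big[C_N(X_2)+C_N(2X_1-X_2)\big]\Big\}. \tag{20}
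$$

The factor $e^{X^2/2}$ in Eq. (18) does not depend on $N$, so the two kinds of pulse remain distinguishable however many photons they contain.

Equation (15) shows why. The oscillation is an interference between the two histories without flips. For $\gamma_\phi=0$, its contrast is the no-flip probability $e^{-\gamma t/4}$ times the overlap $\langle\chi_-|\chi_+\rangle=e^{-(\gamma t-X^2)/2}$ of their central lines. For a coherent pulse the overlap is only $e^{-\gamma t/2}$, because light emitted into the pulse mode shifts its optical phase and records the dressed state. A Fock pulse has no definite phase and keeps no such record.

### B. Photons scattered out of the pulse

The value of $K$ at $t=T$ is the number of photons finally missing from the pulse mode. Related counting statistics for a plane-wave mode were studied in Ref. [16]. For any finite pulse, with $\gamma_\phi=0$ and $X=X(T)$, we find

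$$
\langle z^K\rangle=\frac{1+z}2\,\mathbb E\Big[z^m e^{(z-1)(\gamma T-x[s]^2)/4}\Big]+\frac{1-z}2\,e^{-\gamma T/4-(1+z)(\gamma T-X^2)/4}\cos(2\sqrt NX)+o(1). \tag{21}
$$

This holds locally uniformly in complex $z$. As before, $\mathbb E$ averages over the telegraph process of rate $\gamma/4$, and $m$ is its number of flips.

To derive Eq. (21), insert Eq. (15) on both sides of $z^K$, with histories $s$ and $s'$. The counting behind Eq. (8) bounds the sum over their flip numbers uniformly in $N$, so the limit can be taken term by term. By Wick's theorem, each flip operator is contracted either with the coherent amplitude of the other history or with one of its flips. The latter contraction is

$$
[a_\perp(u),a_\perp^\dagger(v)]=\delta(u-v)-(\gamma_R/\gamma)f(u)f(v).
$$

After the delta functions are integrated out, each term is the integral of an $N$-independent integrable function times $e^{-i\sqrt N(x[s]-x[s'])}$. By Eq. (4), this phase is linear in the values of $X$ at the flip times. The Riemann–Lebesgue lemma removes the term unless every flip is tied by a delta function to a flip of the same direction.

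Only two cases survive: $s'=s$, and $s'=-s$ with no flips. They give the two terms of Eq. (21), since

$$
\langle\pm s|z^{\sigma^+\sigma^-}|s\rangle=\frac{1\pm z}2,\qquad\langle\pm\chi|z^{\hat n}|\chi\rangle=e^{(\pm z-1)\|\chi\|^2},
$$

where $\hat n$ is the photon number outside the pulse mode.

In particular, the survival probability and the mean loss are, up to $o(1)$,

$$
\begin{aligned}
P(K=0)&=e^{-\gamma T/2+X^2/4}\cos^2(\sqrt NX),\\
\langle K\rangle&=\frac{\gamma T}2+n_{\rm TLS}(T)-\frac{\gamma_R}4\iint f(u)f(v)\,e^{-\gamma|u-v|/2}\,du\,dv .
\end{aligned} \tag{22}
$$

### C. The role of pulse length and shape

The Cauchy–Schwarz inequality gives $X(t)^2\le\gamma_Rt$, with equality only for a rectangular pulse ending at $t$. Rectangular pulses therefore maximize the limiting contrast. For a chiral emitter without dephasing their final contrast is $e^{-\gamma T/4}$, compared with the classical value $e^{-3\gamma T/4}$.

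As $N$ grows, $|\cos(2\sqrt NX)|$ returns arbitrarily close to one, because the increments of $\sqrt N$ tend to zero. For $\gamma_\phi=0$ and $\beta=\gamma_R/\gamma$, Eq. (18) then gives, for every finite pulse,

$$
\limsup_{N\to\infty}\big|n_{\rm TLS}^{\rm Fock}(t)-n_{\rm TLS}^{\rm coh}(t)\big|=\tfrac12e^{-3\gamma t/4}\big(e^{X(t)^2/2}-1\big)\le\frac\beta3\Big(1-\frac{2\beta}3\Big)^{\frac3{2\beta}-1}. \tag{23}
$$

The bound follows by inserting $X^2=\beta\gamma t$ and maximizing over $t$. It is attained at the end of a rectangular pulse with $e^{-\gamma_RT/2}=1-2\beta/3$. Its value is $1/(3\sqrt3)\approx0.19$ for chiral coupling, at $\gamma T=2\ln3$. For symmetric coupling it is $2/27\approx0.074$, at $\gamma T=4\ln(3/2)$.

The enhancement does not rely on a sharp pulse edge. Let $\Delta=0$ and let $f$ be log-concave, which includes Gaussian, hyperbolic-secant, exponential and rectangular envelopes. Put $\lambda=\sqrt{4N+1}$, and let $w_{\rm cl}$ be the classical inversion from Eq. (12) with $2\alpha=\lambda$. Appendix B proves that, for every $N$ and every $t$ with $f(t)>0$,

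$$
\boxed{\;\big|e^{-X^2/2}\,w_N(t)-w_{\rm cl}(t)\big|\le\frac{4\Gamma RX}\lambda+2\big(e^{X^3/(3\lambda)}-1\big),\;} \tag{24}
$$

where $X=X(t)$ and $R=X/\dot X$. The right side is $O(N^{-1/2})$.

### D. Gaussian pulses and the recovery of Rabi oscillations

Finally, consider the envelope used in Refs. [3,10], $f(t)=\pi^{-1/4}\sigma_t^{-1/2}e^{-t^2/2\sigma_t^2}$, centered here at $t=0$. Then $X^2/2=\sqrt\pi\,\gamma_R\sigma_t\,\Phi(t/\sigma_t)^2$, where $\Phi$ is the standard normal distribution function.

Appendix C shows that the classical contrast decays with $N$ as $e^{-\Gamma\sigma_t\sqrt{\ln N}}$, which is much larger than the error in Eq. (24). On resonance, and uniformly on bounded time intervals, we therefore have

$$
w_N(t)=-\exp\Big[-\Gamma\big(t+\sigma_t\sqrt{\ln N}\big)+\sqrt\pi\,\gamma_R\sigma_t\,\Phi(t/\sigma_t)^2\Big]\Big\{\cos\big[2\sqrt NX(t)\big]+o(1)\Big\}. \tag{25}
$$

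The Fock and classical contrasts both tend to zero, more slowly than any power of $N$, because a brighter pulse starts to drive the TLS earlier. Their ratio tends to $e^{X^2/2}$. For the chiral example of Ref. [3], with $\gamma\sigma_t=1$, this ratio is $e^{\sqrt\pi/4}\approx1.56$ at the pulse center and approaches $e^{\sqrt\pi}\approx5.9$ in the trailing part.

The envelope in Eq. (25) increases with time exactly where

$$
\sqrt2\,e^{-t^2/2\sigma_t^2}\,\Phi(t/\sigma_t)>\Gamma/\gamma_R . \tag{26}
$$

The left side has its maximum, $0.863$, at $t\approx0.51\sigma_t$. Without dephasing, the limiting envelope thus recovers if and only if $\gamma_R/\gamma$ exceeds a threshold of about $0.869$, whatever the pulse duration.

For a chiral emitter it rises during $0.08\lesssim t/\sigma_t\lesssim0.94$, consistent with the trailing recovery found numerically in Ref. [10]. Equation (26) further predicts that the recovery is absent for symmetric coupling, and that dephasing above $\gamma_\phi\approx0.23\gamma$ removes it even in the chiral case.

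## V. Conclusions

We have written the pulsed $N$-photon scattering state of a waveguide-coupled TLS as a Hermite-weighted sum over histories that do not depend on $N$. The same structure gives the populations and correlation functions of Ref. [3] at every photon number, with loss and dephasing included.

In the many-photon limit the full state consists of Mollow sideband photons and a central line from which the pulse mode is absent. That missing component enhances the Rabi contrast by $e^{X^2/2}$, so a bright Fock pulse does not act as a classical drive. It also determines when the oscillations recover under a Gaussian pulse.

Our limits are taken at fixed pulse shape, and the error constants can grow exponentially with the duration. They do not address long pulses at fixed photon flux. The limiting state (15) is established for finite pulses, while for untruncated Gaussians our asymptotic results concern the population.

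## Appendix A: Estimates for the Hermite weights

The function $y(u)=e^{-u^2/2}H_n(u)$ satisfies $y''+\omega^2y=u^2y$, with $\omega=\sqrt{2n+1}$. Divide it by $H_n(0)$ for even $n$, and by $H_n'(0)/\omega$ for odd $n$. Following the Liouville–Steklov method [17],

$$
y(u)=y_0(u)+\frac1\omega\int_0^u\sin[\omega(u-v)]\,v^2y(v)\,dv,
$$

where $y_0=\cos\omega u$ or $\sin\omega u$, respectively. Iteration gives $|y-y_0|\le e^{|u|^3/(3\omega)}-1$. For $n=2N$ this reads

$$
\big|C_N(x)-e^{x^2/2}\cos\lambda x\big|\le e^{x^2/2}\big(e^{|x|^3/(3\lambda)}-1\big). \tag{A1}
$$

Now take $n=2N-k$ with $k\le N$. Then $\omega\ge\sqrt{2N}$ and $|\omega-2\sqrt N|\le(k+1)/\sqrt N$. Using $H_{2p}(0)=(-1)^p(2p)!/p!$ and $H_n'=2nH_{n-1}$, we obtain

$$
h_{N,k}(x)=d_{N,k}\,e^{x^2/8}\Big\{\tfrac12\big[e^{-i\omega x/2}+(-1)^ke^{i\omega x/2}\big]+O(N^{-1/2})\Big\},
$$

where the positive constants $d_{N,k}$ are given by

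$$
d_{N,2j}^2=\prod_{l=1}^j\Big(1+\frac j{N-2j+l}\Big),\qquad d_{N,2j+1}^2=\frac{4N}{4N-4j-1}\,d_{N-1,2j}^2 .
$$

The product is at most $\binom{2j}j\le4^j$, and the fraction is at most $2$. Hence $1\le d_{N,k}\le2^{k/2}$.

For $k\le\sqrt N$, these formulas give $d_{N,k}-1=O(k^2/N)=O(k/\sqrt N)$. For $k>\sqrt N$, we have $d_{N,k}-1\le2^{k/2}k/\sqrt N$. The left side of Eq. (16) is therefore $O\big((k+1)2^{k/2}/\sqrt N\big)$, which proves it for $k\le N$. For $k>N$ it holds because its left side is bounded and $2^k\ge\sqrt N$.

## Appendix B: Derivation of the contrast bound

The function $w_{\rm cl}$ is given by Eq. (13) with $C_N(x)$ replaced by $\cos\lambda x$, and $|x|\le X=X(t)$ throughout. By Eq. (A1) and the weight bound below Eq. (13), replacing $C_N(x)$ by $e^{x^2/2}\cos\lambda x$ changes $w_N$ by at most $2e^{X^2/2}(e^{X^3/(3\lambda)}-1)$.

It remains to bound the sum in Eq. (13) with $C_N(x)$ replaced by

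$$
\big(e^{X^2/2}-e^{x^2/2}\big)\cos\lambda x=(X-x)\,q(x)\cos\lambda x .
$$

Here $q$ is a chord slope of the convex function $e^{x^2/2}$. It is monotone, and $0\le q\le Xe^{X^2/2}$ on $[-X,X]$.

We integrate first over the latest time $u=t_m$, with the earlier times fixed. Times before the pulse begins contribute nothing, since there $x=X$. Elsewhere we use $y=X(u)$ as the variable, so that $du=R(u)\,dy/y$. The function $R(u)=\int_0^\infty[f(u-v)/f(u)]\,dv$ is nondecreasing, because $f$ is log-concave. There are two cases.

- For $m=0$, we have $X-x=y$. The factor $e^{-\Gamma(t-u)}R(u)(X-x)/y$ is nonnegative, nondecreasing and at most $R(t)$. The integral of $\cos\lambda x$ over any $y$ interval is at most $2/\lambda$ in magnitude.
- For $m\ge1$, we have $X-x=2y-D$, where $D=\int_{t_0}^{t_{m-1}}s\,dX+X(t_{m-1})$ is fixed and satisfies $0\le D\le2y$. The factor $R(u)(2-D/y)$ is nonnegative, nondecreasing and at most $2R(t)$. The integral of $\cos\lambda x$ over any $y$ interval is at most $1/\lambda$ in magnitude.

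The second mean value theorem gives $|\int\phi\,g|\le\sup\phi\,\sup_I|\int_Ig|$ for real $g$ and nonnegative monotone $\phi$. We apply it once to the factor above and once to $q$. In both cases the $u$ integral is at most $2R(t)Xe^{X^2/2}/\lambda$.

The remaining integrals have total absolute weight

$$
\gamma\sum_{m\ge0}\Big(\frac{|\kappa|}\Gamma\Big)^m=\frac{\gamma\Gamma}{\Gamma-|\kappa|}\le2\Gamma .
$$

Adding the two contributions and dividing by $e^{X^2/2}$ gives Eq. (24).

## Appendix C: Classical contrast for a Gaussian pulse

Put $\theta=\lambda X$, $\Omega=\dot\theta$ and $\ell=\ln N$, and define $t_*$ by $\theta(t_*)=\ell^{-1/4}$. In the leading tail $\theta/\Omega\sim\sigma_t^2/|u|$. It follows that $t_*^2/\sigma_t^2=\ell+O(\ln\ell)$, and so

$$
t_*=-\sigma_t\sqrt\ell+o(1),\qquad\Omega(t_*)\sim\ell^{1/4}/\sigma_t\to\infty .
$$

The damping in Eq. (12) contracts $c+1$, and $|c|\le1$. Hence $|c(t_*)+1|\le\theta(t_*)\to0$.

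For $u\ge t_*$, the function $Y=e^{\Gamma(u-t_*)-i\theta}c$ obeys

$$
\dot Y=-\kappa\,e^{-2i\theta}Y^*-\gamma\,e^{\Gamma(u-t_*)}e^{-i\theta}. \tag{C1}
$$

Let $p(u)=e^{\Gamma(u-t_*)}/\Omega(u)$, so that $p\ge1/\Omega$. Both $p$ and $1/\Omega$ are log-convex. At the end points of $[t_*,t]$ we have $p(t_*)\to0$ and $p(t)=N^{-1/2+o(1)}$. The suprema and total variations of both functions on this interval therefore tend to zero. Log-convexity also gives

$$
\int_{t_*}^tp\,du\le\frac{p(t_*)\,(t-t_*)}{\ln[p(t_*)/p(t)]}\to0 .
$$

We now integrate each term of Eq. (C1) by parts, using $e^{-in\theta}=\frac i{n\Omega}\partial_ue^{-in\theta}$ and $|\dot Y|/\Omega\le(|\kappa||Y|+\gamma)\,p$. The preceding estimates give

$$
\sup|Y-Y(t_*)|\le o(1)\,(1+\sup|Y|).
$$

Thus $Y(t)=-1+o(1)$, and

$$
w_{\rm cl}(t)=-e^{-\Gamma(t+\sigma_t\sqrt{\ln N})}\big[\cos\lambda X(t)+o(1)\big],
$$

uniformly for bounded $t$. Together with Eq. (24) and $\lambda-2\sqrt N\to0$, this proves Eq. (25).
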